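\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\bn}{\mathbf n}
\newcommand{\bN}{\mathbf N}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Analyticity, large deviations and the critical limit\\
for a random walk on a supercritical contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a finite-range random walk on $\Z^d$ whose jump rates are arbitrary local functions of a contact process in its upper invariant measure. In every dimension, the speed and the asymptotic covariance are shown to be real-analytic in the infection rate on the whole supercritical phase, and deviations from the speed are shown to be exponentially unlikely. When the rates depend only on the state of the site occupied by the walk, we deduce strict monotonicity of the speed and a large deviation principle whose rate function has a single zero.

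For the nearest-neighbour walk on $\Z$ we also let the infection rate decrease to its critical value. The speed then tends to the drift on healthy sites, except possibly when the two local drifts have opposite signs. In that case the only other possible limit is zero.
\end{abstract}

\section{Introduction}

\subsection{Background, motivation and outline}

\paragraph{Background.}
Den Hollander and dos Santos~\cite{HS} studied a nearest-neighbour walk on $\Z$ with drift $v_0$ on the healthy sites and drift $v_1>v_0$ on the infected sites of a contact process with infection rate $\lambda>\lambda_c$. They proved a strong law of large numbers, with a speed $v(\lambda)$ that is non-decreasing and right-continuous. Their finer results require $\lambda>\lambda_W$, which means that the infection spreads faster than $|v_0|\vee|v_1|$. In that range they obtained a functional central limit theorem, continuity of the speed and the volatility, and a large deviation principle (LDP) whose rate function vanishes only at $v(\lambda)$. They conjectured that $\lambda_W$ can be replaced by $\lambda_c$, and that $v$ is continuous and strictly increasing on $(\lambda_c,\infty)$ with limit $v_0$ at $\lambda_c$.

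Mountford and Vares~\cite{MV} removed the restriction from the central limit theorem. Bethuelsen and Heydenreich~\cite{BH} extended the law of large numbers, with weak monotonicity and right-continuity, to walks on $\Z^d$ that use one of two kernels. For general local rates, Bethuelsen~\cite{B} proved a law of large numbers when $\lambda$ is large or the walk is slow. In one dimension, Avena, den Hollander and Redig~\cite{AHR} had treated large deviations on attractive spin-flip systems, but their result allows an interval on which the rate function vanishes.

\paragraph{Motivation.}
These works leave open whether $v$ is continuous on all of $(\lambda_c,\infty)$, whether it is strictly increasing, whether the rate function has a single zero, and what happens at $\lambda_c$. We answer the first three questions in every dimension, with analyticity in place of continuity. We answer the fourth in one dimension, unless $v_0<0<v_1$.

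The main theorem rests on two estimates for the generating function $\Phi_t=\E_\lambda[e^{\theta\cdot W_t}]$ of the walk. First, $\Phi_t$ extends to complex $\lambda$ in a disc that does not depend on $t$, and grows there at most exponentially. Second, for real $\lambda$ the difference $\Phi_{t+T}\Phi_{t-T}-\Phi_t^2$ is exponentially small, because two independent copies of the system can exchange their futures. Interpolation makes this difference small for complex $\lambda$ too, which forces $t^{-1}\log\Phi_t$ to converge on a complex neighbourhood.

\paragraph{Outline.}
The model, the theorems and some open problems are given in Sections~\ref{s:model}--\ref{s:disc}, and Section~\ref{s:constr} fixes the construction. The two estimates are derived in Sections~\ref{s:complex} and~\ref{s:exch} and are combined in Section~\ref{s:anal}. Section~\ref{s:two} treats monotonicity and the LDP, and Section~\ref{s:crit} the critical limit.

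\subsection{Model}\label{s:model}

In the contact process $\xi=(\xi_t)$ on $\{0,1\}^{\Z^d}$, an infected site (state $1$) becomes healthy (state $0$) at rate $1$ and infects each neighbour at rate $\lambda$. We take $\lambda$ above the critical value $\lambda_c=\lambda_c(d)$ and start $\xi$ from the upper invariant measure $\nu_\lambda$.

Fix $R\in\N$, put $\mathcal N=[-R,R]^d\cap\Z^d$, and fix numbers $\alpha(\zeta,z)\ge0$ for $\zeta\in\{0,1\}^{\mathcal N}$ and $z\in\mathcal N\setminus\{0\}$. Given $\xi$, the walk $W$ starts at $0$ and jumps from $x$ to $x+z$ at rate
\[
\alpha\big((\xi_t(x+y))_{y\in\mathcal N},\,z\big).
\]
The joint law of $\xi$ and $W$ is $\P_\lambda$. We distinguish three special cases.
\begin{itemize}
\item The walk is \emph{elliptic} if the vectors $z$ with $\min_\zeta\alpha(\zeta,z)>0$ span $\R^d$.
\item It is a \emph{two-kernel walk} if $\alpha(\zeta,z)=\alpha_{\zeta(0)}(z)$. Its local drifts are $v_i=\sum_z z\,\alpha_i(z)$, $i=0,1$.
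\item The \emph{nearest-neighbour model} is the one in \cite{HS}. It is the two-kernel walk with $d=R=1$, all $\alpha_i(\pm1)>0$, $\alpha_i(1)+\alpha_i(-1)=\gamma$ for both $i$, and $v_0<v_1$.
\end{itemize}

\subsection{Theorems}

\begin{theorem}\label{t:main}
Let $d\ge1$ and let the rates $\alpha$ be arbitrary.\\
(a) For every $\lambda_0>\lambda_c$ there is a neighbourhood of $(0,\lambda_0)$ in $\C^d\times\C$ to which all the functions $(\theta,\lambda)\mapsto\log\E_\lambda[e^{\theta\cdot W_t}]$ extend holomorphically. There are a holomorphic function $\psi$ and a constant $C$ such that, on this neighbourhood,
\begin{equation}\label{e:main}
\big|\log\E_\lambda[e^{\theta\cdot W_t}]-t\,\psi(\theta,\lambda)\big|\le C\qquad\forall\,t\ge0.
\end{equation}
(b) The speed $v(\lambda)=\nabla_\theta\psi(0,\lambda)$ and the covariance $\Sigma(\lambda)=\nabla^2_\theta\psi(0,\lambda)$ are real-analytic on $(\lambda_c,\infty)$. For every $\lambda>\lambda_c$, the law of $(W_t-v(\lambda)t)/\sqrt t$ tends to the centred Gaussian law with covariance $\Sigma(\lambda)$, and
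\begin{equation}\label{e:conc}
\limsup_{t\to\infty}t^{-1}\log\P_\lambda\big(|t^{-1}W_t-v(\lambda)|>\delta\big)<0\qquad\forall\,\delta>0.
\end{equation}
(c) If the walk is elliptic, then $\Sigma(\lambda)$ is positive definite. Moreover, on a neighbourhood of $v(\lambda)$ there is a real-analytic and strictly convex function $I$ such that
\[
\lim_{\delta\downarrow0}\limsup_{t\to\infty}\big|t^{-1}\log\P_\lambda(|t^{-1}W_t-x|<\delta)+I(x)\big|=0.
\]
\end{theorem}

\begin{theorem}\label{t:two}
Let $W$ be a two-kernel walk on $\Z^d$, $d\ge1$.\\
(a) If $v_0\ne v_1$, then $v(\lambda)=v_0+\rho_{\rm eff}(\lambda)(v_1-v_0)$, where $\rho_{\rm eff}$ is real-analytic and strictly increasing on $(\lambda_c,\infty)$.\\
(b) For every $\lambda>\lambda_c$, the family $(t^{-1}W_t)_{t>0}$ satisfies the LDP under $\P_\lambda$. The rate function is convex, has compact level sets, is finite on the convex cone generated by the possible jumps, and vanishes only at $v(\lambda)$.
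\end{theorem}

\begin{theorem}\label{t:crit}
In the nearest-neighbour model, $\lim_{\lambda\downarrow\lambda_c}v(\lambda)\in\{v_0,0\}$. If $0\notin(v_0,v_1)$, then the limit is $v_0$. It is also $v_0$ when the jump probabilities $\alpha_i(\pm1)/\gamma$ are fixed and $\gamma$ is small enough.
\end{theorem}

For the nearest-neighbour model, $\sigma=\sqrt\Sigma$ is the volatility of \cite{HS,MV}. Thus $v$ and $\sigma$ are analytic on $(\lambda_c,\infty)$, $v$ is strictly increasing, and the LDP of \cite{HS} holds without the condition $\lambda>\lambda_W$.

\subsection{Discussion}\label{s:disc}

{\bf 1.} One part of the conjectures quoted above remains open. When $v_0<0<v_1$, we cannot in general exclude that $v(\lambda)\downarrow0$ as $\lambda\downarrow\lambda_c$. Our theorems leave two alternatives: either $v>0$ on all of $(\lambda_c,\infty)$, or $v$ is a bijection from $(\lambda_c,\infty)$ onto $(v_0,v_1)$.

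\medskip\noindent
{\bf 2.} The proof of Theorem~\ref{t:crit} uses planarity and says nothing about $d\ge2$.

\medskip\noindent
{\bf 3.} For general local rates we identify the rate function only near $v(\lambda)$. The global statement in Theorem~\ref{t:two}(b) relies on a monotonicity that is special to two kernels.

\section{Construction}\label{s:constr}

\subsection{Contact process}

On $\Z^d\times\R$, place crosses at rate $1$ over each site and two-sided arrows at rate $\lambda$ over each edge. A \emph{path} moves upwards in time, may traverse arrows, and meets no cross. A single point counts as a path. Put $\xi_t(x)=1$ if paths from arbitrarily early times end at $(x,t)$. This is the stationary process with marginal $\nu_\lambda$. The graphical representation is invariant under time reflection and satisfies the FKG inequality \cite{L}.

Let $\xi^o$ and $\xi^{\1}$ be the processes started at time $0$ from the origin and from all of $\Z^d$, and let $\tau$ be the extinction time of $\xi^o$. For $\lambda$ in a compact subset of $(\lambda_c,\infty)$ there are $c,C\in(0,\infty)$ such that
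\begin{align}
\P_\lambda(t<\tau<\infty)&\le Ce^{-ct},\label{e:E1}\\
\P_\lambda\big(\tau=\infty,\ \xi^o_s(x)\ne\xi^{\1}_s(x)\big)&\le Ce^{-ct}\qquad\text{if }s\ge C|x|+t.\label{e:E2}
\end{align}
Both bounds rest on Bezuidenhout and Grimmett~\cite{BG}. In this form they appear in Garet and Marchand, \cite[Proposition~5]{GM1} and \cite[Section~3]{GM2}. Throughout, $|\cdot|$ is the supremum norm on vectors, and $c,C$ may change from line to line.

\subsection{Random walk}\label{s:rw}

Take $\gamma>0$ with $\gamma\ge\max_\zeta\sum_z\alpha(\zeta,z)$. Let $p(\zeta,z)=\alpha(\zeta,z)/\gamma$ for $z\neq 0$, and let $p(\zeta,0)$ be the remaining probability. The walk is driven by a Poisson \emph{clock} $(N_t)$ of rate $\gamma$ whose rings carry independent uniform labels. At a ring it observes the pattern $\zeta$ around it and uses the label to choose a step $z$ with law $p(\zeta,\cdot)$.

For a function $g(\zeta,z)$ with values in a Euclidean space, let $Z_t$ be the sum of $g$ over the rings up to time $t$, and put
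\[
\Phi_t(\theta,\lambda)=\E_\lambda[e^{\theta\cdot Z_t}].
\]
The choice $g(\zeta,z)=z$ gives $Z=W$. We prove Theorem~\ref{t:main}(a,b) for every such $Z$, since this is needed in Section~\ref{s:two}.

\section{The contact process at complex infection rates}\label{s:complex}

This section is devoted to the following bound. The point is that $r$ and $C$ do not depend on the number or the location of the observations.

\begin{proposition}\label{p:fdd}
For every $\lambda_0>\lambda_c$ there are $r>0$ and $C<\infty$ with the following property. For all $m$, all $(z_i,t_i)\in\Z^d\times\R$ and all $a_i\in\{0,1\}$, the function
$\lambda\mapsto\P_\lambda(\xi_{t_i}(z_i)=a_i,\ 1\le i\le m)$
extends holomorphically to the disc $|\lambda-\lambda_0|<r$, where it is bounded by $C^m$.
\end{proposition}

Making $\lambda$ complex costs a factor that is exponential in the volume on which an event depends, whereas a healthy region is unlikely only on the scale of its surface. We therefore need an expansion whose terms depend on surfaces only. Georgakopoulos and Panagiotis~\cite{GP} overcame the corresponding difficulty for Bernoulli percolation by coarse graining and inclusion--exclusion. We use these two ideas together with a contour recursion of Minlos--Sinai type (see \cite{S}).

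\subsection{Good blocks}

Fix $\lambda_0$. Let $L,M\in\N$, $a>0$, $h=aL$ and $Q(x)=Lx+\{0,\dots,L-1\}^d$. \emph{Layer} $n$ is $\Z^d\times[nh,(n+1)h]$, and its part over $Q(x)$ is the \emph{block} $(x,n)\in\Z^{d+1}$, of \emph{level} $n$. Arrows over an edge $\{z,z+e_i\}$ are assigned to $z$. Distances between blocks are measured in the supremum norm of $\Z^{d+1}$, and blocks at distance $1$ are \emph{adjacent}.

A path in layer $n$ is a \emph{crossing} if it runs from the bottom to the top of the layer. It is \emph{$x$-confined} if it visits only boxes $Q(y)$ with $|y-x|\le M$. Let $O(x,n)$ be the set of sites of $Q(x)$ at which an $x$-confined crossing of layer $n$ ends. The block $(x,n)$ is \emph{good} if the following hold, and \emph{bad} otherwise.
\begin{itemize}
\item[(G1)] Every path in layer $n$ that visits $Q(x)$ is $x$-confined.
\item[(G2)] Some site of $Q(x)$ starts a crossing of layer $n$, and from every such site there are crossings to all sites of $O(x,n)$.
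\item[(G3)] From every such site, and for every $y$ with $|y-x|\le1$, there is a crossing to a site of $Q(y)$ that starts a $y$-confined crossing of layer $n+1$.
\end{itemize}
Whether a block is good is decided by the graphical representation within distance $M+1$ of it.

\begin{lemma}\label{l:good}
There are $a$ and $M$ such that $\P_{\lambda_0}((x,n)\text{ is bad})\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Take $a=2C+1$ with $C$ from \eqref{e:E2}, and $M\ge4ed\lambda_0a$. If (G1) fails, then some self-avoiding chain of $ML$ edges starting in $Q(x)$ carries arrows in monotone time order within the layer. This has probability at most $2L^d(2d\lambda_0h)^{ML}/(ML)!\le2L^d2^{-ML}$.

By \eqref{e:E1}--\eqref{e:E2}, outside an event of probability $CL^{2d}e^{-cL}$, every site of $Q(x)$ that starts a crossing is connected to all endpoints of crossings in $\bigcup_{|y-x|\le1}Q(y)$. At a fixed time, the sites that lie on a doubly infinite path form an ergodic set of positive density. With probability tending to $1$, this set meets $Q(x)$ at time $nh$ and each $Q(y)$, $|y-x|\le 1$, at time $(n+1)h$. Together with (G1) for the blocks $(y,n+1)$, this gives (G2) and (G3).
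\end{proof}

We fix such $a$ and $M$ and put $K=4M$. A set of blocks is \emph{$K$-connected} if any two of its blocks are joined within the set by steps of length at most $K$. The maximal $K$-connected subsets of a set are its \emph{clusters}. The constants $C_1,C_2,\dots$ depend on $d$ and $M$, but not on $L$.

\subsection{A process with prescribed defects}

Fix a level $n_0$ and a set $S$ of blocks of level at least $n_0$. We define a process that treats every block outside $S$ as if it were good.

A path in layer $n$ is \emph{admissible} if, whenever it is in a box $Q(x)$ with $(x,n)\notin S$, the rest of it is $x$-confined. Initial pieces of admissible paths are admissible. Declare all blocks of level below $n_0$ \emph{active}, and put $\eta_{n_0}=\Z^d$. Given $\eta_n\subset\Z^d$, call a path in layer $n$ \emph{live} if it is admissible and starts in $\eta_n\times\{nh\}$, and apply two rules.
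\begin{itemize}
\item[(R1)] The block $(x,n)$ is active if and only if it is not in $S$, and either $(y,n-1)$ is active for some $y$ with $|y-x|\le1$, or a live crossing of layer $n$ starts in $Q(x)$.
\item[(R2)] If $(x,n)$ is active, then $\eta_{n+1}\cap Q(x)=O(x,n)$. Otherwise $\eta_{n+1}\cap Q(x)$ is the set of endpoints in $Q(x)$ of live crossings of layer $n$.
\end{itemize}
For $t\in[nh,(n+1)h)$, put $\xi^S_t(z)=1$ if a live path in layer $n$ ends at $(z,t)$, and $\xi^S_t(z)=0$ otherwise. Let $H(S)\supset S$ be the set of inactive blocks. Let $E(S)\subset H(S)$ be the set of inactive blocks that are not visited by a live path of their layer.

\begin{lemma}\label{l:basic}
(a) If $S$ contains all bad blocks of levels $n_0,\dots,n_1$, then in these layers $\xi^S$ is the contact process started from $\Z^d$ at time $n_0h$.\\
(b) If $S$ is finite, then $H(S)$ lies in a finite set that depends only on $S$. Also $H(\emptyset)=\emptyset$.
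\end{lemma}

\begin{proof}
(a) By (G1), all paths in these layers are admissible. We claim by induction that $\eta_n$ is the true configuration, and that a live crossing starts in each active block of level $n$. At level $n_0$ the second claim follows from (G2). Both claims pass from $n$ to $n+1$, the first by (G1)--(G2) and the second by (G3).

(b) A block outside $S$ can be inactive only if the $3^d$ adjacent blocks one level lower are inactive. So $H(S)$ lies in the columns that meet $S$. Above the top level of $S$, the largest first coordinate of an inactive block drops at every level.
\end{proof}

A \emph{profile} is a triple $(S,H,E)$ of finite sets of blocks of level at least $n_0$ with $S,E\subset H$. It \emph{occurs} if $H(S)=H$ and $E(S)=E$. Write $E^\circ$ for the set of blocks of $E$ all of whose adjacent blocks are in $E$.

\begin{lemma}\label{l:local}
Let $(S,H,E)$ be a profile and let $B\supset H$ be finite.\\
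(a) The profile occurs if and only if $(S\cap\Gamma,H\cap\Gamma,E\cap\Gamma)$ occurs for every cluster $\Gamma$ of $B$. In that case $\xi^S=\xi^{S\cap\Gamma}$ on the blocks of $H\cap\Gamma$.\\
(b) The event that the profile occurs, and on this event the values of $\xi^S$ on the blocks of $H$, do not depend on $S\cap E^\circ$. They depend on the graphical representation only within distance $2M$ of $H\setminus E^\circ$.
\end{lemma}

\begin{proof}
Run the construction with three changes. Declare the inactive blocks to be those of $H$, stop each path as soon as it is in a block of $E$, and put $\eta_{n+1}\cap Q(x)=\emptyset$ when $(x,n)\in E$. Call the resulting live paths \emph{test paths}. The profile occurs if and only if:
\begin{itemize}
\item[(T1)] a block of $H$ contains the endpoint of a test path of its layer exactly when it is not in $E$;
\item[(T2)] every block of level at least $n_0$ obeys (R1), with test paths in place of live paths.
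\end{itemize}
Indeed, under either hypothesis, induction on the level shows that no path is stopped and that the two constructions coincide.

No test path visits $E^\circ$, so both conditions hold on $E^\circ$, whatever $S\cap E^\circ$ is. Condition (T2) also holds at any block that lies outside $H$ together with the block under it. What remains is to check, for each $b=(x,n)\in H\setminus E^\circ$, condition (T1) at $b$, and condition (T2) at $b$ and at $(x,n+1)$. Let $\Gamma$ be the cluster of $b$, and put $Y'=\Gamma\cap H\setminus E^\circ$.

These checks involve the status of the blocks adjacent to $b$, and two kinds of test paths: those that end in $b$, and $x$-confined ones that start in $Q(x)$ in layer $n$ or $n+1$. By admissibility, every block at distance more than $M$ from $b$ that is visited by a path of the first kind lies in $S\setminus E$. Following the path backwards from $b$, we see that all these blocks belong to $\Gamma$. Hence paths of both kinds stay within distance $M$ of $Y'$.

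Whether the starting point of such a path is available is decided by the block $b'$ under its first block, which is also within distance $M$ of $Y'$. There is nothing to decide if $b'\in E$ or if $b'$ has level $n_0-1$. Otherwise it is decided by $O(b')$ if $b'\notin H$, and by the test paths ending in $b'$ if $b'\in H\setminus E$. In the last case $b'\in Y'$.

By induction on the level, the checks at $b$ and the test paths ending in $b$ therefore depend only on the intersections of $S\setminus E^\circ$, $H$ and $E$ with $\Gamma$, and on the graphical representation within distance $2M$ of $Y'$. Both claims follow.
\end{proof}

The next lemma says that the relevant region is connected and is not much larger than the set of defects in it.

\begin{lemma}\label{l:geom}
Suppose that $(S,H,E)$ occurs for some realization. Let $G$ be a finite set of blocks, and put $\Gamma=H\cup G$ and $Y=\Gamma\setminus E^\circ$.\\
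(a) $|Y|\le C_1|(S\cup G)\setminus E^\circ|$.\\
(b) If $\Gamma$ is $K$-connected, then so is $Y$.
\end{lemma}

\begin{proof}
(a) Put $S_0=S\setminus E^\circ$, and split each column of $H$ into maximal runs of consecutive blocks. The lowest block of a run lies above an active block, so it belongs to $S_0$. Hence there are at most $|S_0|$ runs.

Suppose that $(x,n)\in H$ is adjacent to an active block $(y,k)$. By (R1), the block $(x,k+1)$ is active or belongs to $S_0$, and $n\le k+1\le n+2$. So $(x,n)$ is one of the top two blocks of its run, or lies at most two levels under a block of $S_0$. Thus at most $5|S_0|$ blocks of $H$ are adjacent to active blocks.

We claim that every block outside $E$ is within distance $2M+1$ of $S_0$ or of an active block. Consider a live path ending in $(y,n)$. If it visits $S$, then by admissibility it visits a block of $S\setminus E$ within distance $M+1$ of $(y,n)$. Otherwise it starts in a box $Q(x)$ with $|x-y|\le M$. Then either $(x,n-1)$ is active, or a live crossing of layer $n-1$ ends in $Q(x)$. That crossing in turn either visits $S\setminus E$ within distance $M+1$ of $(x,n-1)$, or starts within distance $M$ of it in a block outside $S$, which is active by (R1). This proves the claim.

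It follows that each block of $H\setminus E^\circ$ is within distance $2M+2$ of a set of at most $6|S_0|$ blocks. The other blocks of $Y$ belong to $G\setminus E^\circ$.

(b) In this part, connected means connected by adjacency. A block outside $E$ of level $n\ge n_0$ is adjacent to an active block of level $n-1$, or is visited by a live path. In the second case, follow the path back to its first block and go one level down. This never enters $E$. Hence $E^c$ is connected, and so every connected component $A$ of $E$ has a connected complement.

It follows that the inner boundary $A\setminus E^\circ$ is connected. We recall the argument of Tim\'ar~\cite{T}. If it were not, then the edges from $A$ to $A^c$ would split into two non-empty classes such that no triangle meets both. Every triangle would contain an even number of edges of the first class. So would every cycle, because triangles generate the cycle space of the adjacency graph. But $A$ and $A^c$ are connected, so some cycle has exactly one edge in each class.

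Finally, take a chain in $\Gamma$ with steps of length at most $K$ between two blocks of $Y$. Whenever a step enters or leaves a component $A$, a geodesic along that step meets $A\setminus E^\circ$. We can therefore reroute the chain along the sets $A\setminus E^\circ\subset Y$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:fdd}}

Let $X$ be the set of blocks that contain the points $(z_i,t_i)$, where a time $nh$ is counted in layer $n$. Then $|X|\le m$. Take $n_0$ below all levels of $X$, and let $\Lambda$ be a finite set of blocks of level at least $n_0$, disjoint from $X$. For random variables $F(S,G)$ define
\[
\langle F\rangle_\Lambda=\sum_{S,G\subset\Lambda,\ S\cap G=\emptyset}(-1)^{|G|}\,
\E_\lambda\big[\1\{\text{all blocks of }S\cup G\text{ are bad}\}\,F(S,G)\big].
\]
If $F$ does not depend on $G$, then $\langle F\rangle_\Lambda=\E_\lambda[F(\Lambda_{\rm bad})]$, where $\Lambda_{\rm bad}$ is the set of bad blocks in $\Lambda$. In particular, $\langle1\rangle_\Lambda=1$.

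For a finite set $B$, let $f_B$ be the indicator that the value $a_i$ is taken at every $(z_i,t_i)$ lying in a block of $B$. For non-empty finite $K$-connected $\Gamma$, put
\[
w^X_\Lambda(\Gamma)=\big\langle\1\{H(S\cup(X\cap\Gamma))\cup G=\Gamma\}\,f_\Gamma(\xi^{S\cup(X\cap\Gamma)})\big\rangle_\Lambda .
\]
Let $w_\Lambda(\Gamma)$ be the same quantity without observations ($X=\emptyset$). Distinct clusters have disjoint $2M$-neighbourhoods, so Lemma~\ref{l:local} gives, for finite $B\supset X$,
\begin{equation}\label{e:fact}
\big\langle\1\{H(S\cup X)\cup G=B\}\,f_B(\xi^{S\cup X})\big\rangle_\Lambda=\prod_{\Gamma\text{ cluster of }B}w^X_\Lambda(\Gamma).
\end{equation}
By Lemma~\ref{l:basic}(b), only finitely many weights are non-zero. For a finite set $D$, write $\partial D=\{b:K<\dist(b,D)\le2K\}$.

\begin{lemma}\label{l:weights}
The weights are entire functions of $\lambda$. There are $L$ and $\varepsilon,r>0$, depending only on $d$ and $\lambda_0$, such that for $|\lambda-\lambda_0|<r$ and every block $b$,
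\[
\sum_{\Gamma\ni b}\varepsilon^{|X\cap\Gamma|}\,2^{|\partial\Gamma|}\,|w^X_\Lambda(\Gamma)|\le1.
\]
\end{lemma}

\begin{proof}
Given $\varepsilon\in(0,1)$, choose $L$ such that a block is bad with $\P_{\lambda_0}$-probability at most $\varepsilon$. Split $w^X_\Lambda(\Gamma)$ according to the sets $H$ and $E$ of the profile that occurs. By Lemma~\ref{l:local}(b) we can sum out $S\cap E^\circ$ and $G\cap E^\circ$: each block of $E^\circ\cap\Lambda$ contributes the factor $1+\1_{\rm bad}-\1_{\rm bad}=1$.

What remains is a sum over the quadruples $(H,E,S\setminus E^\circ,G\setminus E^\circ)$ of terms $\pm\P_\lambda(A)$. Here $A$ depends on the graphical representation within distance $2M$ of $Y=\Gamma\setminus E^\circ$, and implies that all blocks of $U=(S\cup G)\setminus E^\circ$ are bad. Choosing blocks of $U$ at mutual distance more than $K$, we get $\P_{\lambda_0}(A)\le\varepsilon^{|U|/(2K+1)^{d+1}}$. If $A\ne\emptyset$, then Lemma~\ref{l:geom} shows that $Y$ is $K$-connected and that $|Y|\le C_1(|U|+|X\cap\Gamma|)$. Therefore
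\begin{equation}\label{e:peierls}
\varepsilon^{|X\cap\Gamma|}\,\P_{\lambda_0}(A)^{1/2}\le\varepsilon^{|Y|/C_2}.
\end{equation}

Let $\mathsf n$ be the number of arrows within distance $2M$ of $Y$. It is Poisson with mean $\lambda\ell$, where $\ell\le dL^dh(4M+1)^{d+1}|Y|$. The formula
\[
\P_\lambda(A)=\E_{\lambda_0}\big[\1_A\,(\lambda/\lambda_0)^{\mathsf n}e^{-(\lambda-\lambda_0)\ell}\big]
\]
defines an entire function. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:CS}
|\P_\lambda(A)|\le\P_{\lambda_0}(A)^{1/2}\,e^{\ell|\lambda-\lambda_0|^2/(2\lambda_0)}\le\P_{\lambda_0}(A)^{1/2}\,e^{|Y|}
\end{equation}
when $|\lambda-\lambda_0|<r$ and $r=r(L)$ is small.

We now count the quadruples with $|Y|=s$ and $b\in\Gamma$. Either $b\in Y$, or the column of $b$ meets $Y$ both above and below $b$. So $\dist(b,Y)\le Ks$, and there are at most $C_3^s$ choices for the $K$-connected set $Y$. No block of $E^\circ$ is adjacent to $\Gamma^c$, so $E^\circ$ is a union of connected components of $Y^c$, of which there are at most $3^{d+1}s$. The rest of the quadruple is given by four subsets of $Y$. This leaves at most $C_4^s$ quadruples.

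Also $|\partial\Gamma|\le(4K+1)^{d+1}s$, because a block of $\Gamma$ nearest to a given block outside $\Gamma$ lies in $Y$. By \eqref{e:peierls}--\eqref{e:CS}, the sum in the lemma is at most $\sum_{s\ge1}(C_5\varepsilon^{1/C_2})^s$. This is at most $1$ for small $\varepsilon$.
\end{proof}

A \emph{family} is a finite collection of non-empty finite $K$-connected sets at mutual distance more than $K$. Put
\[
q_\Lambda(D)=\big\langle\1\{\dist(H(S)\cup G,D)>K\}\big\rangle_\Lambda .
\]
By \eqref{e:fact} with $X=\emptyset$, this function of $\lambda$ is entire, and for every family $\mathcal F$,
\begin{equation}\label{e:clusters}
\big\langle\1\{\text{each }\Gamma\in\mathcal F\text{ is a cluster of }H(S)\cup G\}\big\rangle_\Lambda
=q_\Lambda\big({\textstyle\bigcup}\mathcal F\big)\prod_{\Gamma\in\mathcal F}w_\Lambda(\Gamma).
\end{equation}
Identities of this kind extend from positive $\lambda$ to complex $\lambda$.

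\begin{lemma}\label{l:q}
$|q_\Lambda(D)|\le2^{|\partial D|}$ for $|\lambda-\lambda_0|<r$.
\end{lemma}

\begin{proof}
Let $\Lambda'=\{b\in\Lambda:\dist(b,D)>K\}$. Since $S\subset H(S)$, we have $q_\Lambda(D)=q_{\Lambda'}(D)$. We use induction on $|\Lambda'|$, starting from $q_\emptyset=1$. Inclusion--exclusion over the clusters within distance $K$ of $D$, together with \eqref{e:clusters}, gives
\[
q_{\Lambda'}(D)=1+\sum_{\mathcal F\ne\emptyset}(-1)^{|\mathcal F|}\,q_{\Lambda'}\big({\textstyle\bigcup}\mathcal F\big)\prod_{\Gamma\in\mathcal F}w_{\Lambda'}(\Gamma),
\]
where every member of $\mathcal F$ is within distance $K$ of $D$. A member with non-zero weight meets $\Lambda'$. Hence it meets $\partial D$, and the induction hypothesis applies to $q_{\Lambda'}(\bigcup\mathcal F)$. Since $\partial(\bigcup\mathcal F)\subset\bigcup_{\Gamma\in\mathcal F}\partial\Gamma$, Lemma~\ref{l:weights} yields
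\[
|q_{\Lambda'}(D)|\le\prod_{b\in\partial D}\Big(1+\sum_{\Gamma\ni b}2^{|\partial\Gamma|}|w_{\Lambda'}(\Gamma)|\Big)\le2^{|\partial D|}.\qedhere
\]
\end{proof}

We can now finish the proof of Proposition~\ref{p:fdd}. Summing \eqref{e:fact} over $B$, we get
\[
\E_\lambda\big[f_X(\xi^{\Lambda_{\rm bad}\cup X})\big]=\sum_{\mathcal F}q_\Lambda\big({\textstyle\bigcup}\mathcal F\big)\prod_{\Gamma\in\mathcal F}w^X_\Lambda(\Gamma),
\]
where $\mathcal F$ covers $X$ and each member of $\mathcal F$ meets $X$. By Lemmas~\ref{l:weights}--\ref{l:q}, the right-hand side is bounded by $(2/\varepsilon)^{|X|}$ on the disc $|\lambda-\lambda_0|<r$.

Let $n_1$ be the top level of $X$, and let $\Lambda\cup X$ increase to the set of all blocks of levels $n_0,\dots,n_1$. Almost surely, the paths in a layer that visit a given box visit only finitely many boxes. By induction on the level, $\xi^S_{t_i}(z_i)$ then depends on $S$ only through finitely many blocks. By Lemma~\ref{l:basic}(a), for real $\lambda$ the left-hand side converges to the corresponding probability for the contact process started from $\Z^d$ at time $n_0h$. As $n_0\to-\infty$, this converges to the probability for $\xi$. Vitali's theorem, applied to both limits, proves the proposition with $C=2/\varepsilon$. \qed

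\section{Exchanging the futures of two walks}\label{s:exch}

In this section $\lambda$ is real. For $T>0$, $n\ge0$ and $s\in[0,T]$, put
\[
\Delta_n(s)=\Phi_{(n+1)T+s}\,\Phi_{nT}-\Phi_{nT+s}\,\Phi_{(n+1)T}.
\]

\begin{proposition}\label{p:exch}
For every compact subset of $(\lambda_c,\infty)$ there are $T,c,C,\theta_0\in(0,\infty)$ such that $|\Delta_n(s)|\le Ce^{-cn}$ for all $\lambda$ in this set, all $n$ and $s$, and all complex $\theta$ with $|\theta|\le\theta_0$.
\end{proposition}

The proof uses periods in which the walk does not look at the environment, an idea of Comets and Zeitouni~\cite{CZ}. It also uses that a healthy site is certified by a finite backward cluster, as in Birkner, \v Cern\'y, Depperschmidt and Gantert~\cite{BCDG}.

\subsection{Cut levels}

A \emph{slab} is a graphical representation on $\Z^d\times[0,T]$ together with a labelled clock on $[0,T]$. For each level $k\in\Z$ take two slabs, numbered $1$ and $2$, all independent.

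System $a\in\{1,2\}$ uses slab $a$ of level $k$ during $[kT,(k+1)T]$. Its walk starts at time $-T$ if $a=1$, and at time $0$ if $a=2$. Each slab is translated in space so that its origin is at the position of the walk at time $kT$. Before the walk starts there is no translation. Given the clocks, each translation is a function of the earlier slabs. So the two systems are independent and have the law described in Section~\ref{s:constr}.

We sample the two clocks of a level in two steps. First draw \emph{tentative} clocks, conditioned on their total number of rings $\ell_k$ being positive. Then, independently and with probability $e^{-2\gamma T}$, erase all these rings, in which case the level is \emph{silent}.

Let $j\ge i+2$. A \emph{scenario} on $[i,j]$ selects one of the two slabs at each level $i,\dots,j$ and stacks them, with the origin of level $k+1$ displaced from that of level $k$ by a vector of norm at most $R\ell_k$. A \emph{probe} is a point of the top slab, within distance $R\ell_j$ of its origin, at the time of a tentative ring of either clock of level $j$. Call $[i,j]$ \emph{obstructed} if, in some scenario, some probe is reached by a path from the top of level $i$, but by no path from the bottom of level $i$. A \emph{cut} is a silent level that lies in no obstructed interval.

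Two properties follow from these definitions.
\begin{itemize}
\item[(P1)] The set of cuts does not change when the two slabs are interchanged at any set of levels.
\item[(P2)] Let $k\ge0$ be a cut. In either system, the observations and steps after time $kT$ are those that would result from infecting all sites at time $kT$. So they are a fixed function of that system's slabs of level at least $k$.
\end{itemize}
To see (P2), note that each point observed after time $kT$ is a probe of some level $j>k$. Suppose that it is reached from the bottom of level $k$. No interval $[i,j]$ with $i<k$ is obstructed, so by induction it is reached from the bottom of every lower level.

\begin{lemma}\label{l:cut}
For $T$ large, uniformly on compact subsets of $(\lambda_c,\infty)$, a given level lies in an obstructed interval with probability at most $1/8$. Moreover, the probability that $\{0,\dots,n-1\}$ contains no cut is at most $2e^{-cn}$.
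\end{lemma}

\begin{proof}
Given the tentative clocks, there are at most $\prod_{k=i}^j2\ell_k(2R\ell_k+1)^d$ pairs of a scenario and a probe. By time reflection, each pair causes an obstruction with probability at most $\P_\lambda((j-i-1)T<\tau<\infty)$. Let $m=j-i+1\ge3$, so that $j-i-1\ge m/3$. By \eqref{e:E1},
\[
\P([i,j]\text{ is obstructed})\le(CT^{d+1})^m\,e^{-cTm/3}\le\varepsilon^m,
\]
where $\varepsilon\to0$ as $T\to\infty$. Fix $T$ such that $\sum_{m\ge3}m(e\varepsilon)^m\le1/8$. This gives the first claim.

Suppose that at least $n/2$ of the levels $0,\dots,n-1$ lie in obstructed intervals. A minimal cover of these levels by obstructed intervals splits into two collections of disjoint intervals, one of which has total length at least $n/4$. Disjoint intervals are obstructed independently. So this event has probability at most
\[
e^{-n/4}\prod_{[i,j]\cap[0,n-1]\ne\emptyset}\big(1+(e\varepsilon)^{j-i+1}\big)\le e^{-n/8}.
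\]
Silence is independent of the obstructions. Hence the probability that there is no cut is at most $e^{-n/8}+(1-e^{-2\gamma T})^{n/2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:exch}}

Let $Z'$ be the sum of $g$ over the rings of system $1$ up to time $nT+s$ and those of system $2$ up to time $nT$. Define $Z''$ in the same way with the two terminal times interchanged. Then $\Delta_n(s)=\E[e^{\theta\cdot Z'}-e^{\theta\cdot Z''}]$.

Let $A_k$, $0\le k<n$, be the event that $k$ is the first non-negative cut. Interchanging the two slabs at all levels from $k$ onwards preserves the law, and it preserves $A_k$ by (P1). By (P2), on $A_k$ it interchanges the increments of the two systems after time $kT$, and so turns $Z'$ into $Z''$. Thus $A_k$ does not contribute to $\Delta_n(s)$.

Both $|Z'|$ and $|Z''|$ are at most a constant times the number of rings in levels $-1,\dots,n$. This number is Poisson with mean $2\gamma T(n+2)$. Lemma~\ref{l:cut} and the Cauchy--Schwarz inequality give the claim for small $\theta_0$. \qed

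\subsection{A lower bound on the variance}

\begin{lemma}\label{l:var}
If the walk is elliptic and $u\in\R^d\setminus\{0\}$, then there are $T,c>0$ such that $\operatorname{Var}(u\cdot W_{nT})\ge cn$ for all $n\ge2$.
\end{lemma}

\begin{proof}
Choose $z$ with $u\cdot z\ne0$ and $p_*=\min_\zeta p(\zeta,z)>0$. Arrange that a label in $[0,p_*]$ produces the step $z$ for every pattern. Call a level \emph{pushed} if its only ring is in slab $2$ and has such a label.

Now draw the tentative clocks conditioned on the level being neither silent nor pushed. Let an independent three-valued switch decide, with the correct probabilities, whether the level is silent, is pushed, or keeps its tentative clocks. For large $T$ the conditioning event has probability at least $1/2$, so Lemma~\ref{l:cut} remains valid. Property (P2) remains valid for the steps, because a push ignores the environment and $|z|\le R\ell_k$.

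Let $\mathcal J$ be the set of odd $k\in[0,n)$ such that level $k$ is silent or pushed and level $k+1$ is a cut. Then $\E|\mathcal J|\ge cn$. Condition on everything except the choice between silent and pushed at the levels in $\mathcal J$. By (P2), these choices do not affect the steps of system $2$ at any other level. So its position at time $nT$ is a constant plus $z$ times a binomial variable, with $|\mathcal J|$ trials and a fixed success probability in $(0,1)$. The variance is at least the mean conditional variance.
\end{proof}

\section{Analyticity}\label{s:anal}

In this section we prove Theorem~\ref{t:main}.

\paragraph{Extension to complex $\lambda$.}
Fix $\lambda_0>\lambda_c$, and take $r<\lambda_0-\lambda_c$ as in Proposition~\ref{p:fdd}. Summing over the rings, the patterns and the steps, with $x_i=z_1+\dots+z_i$, we have
\begin{multline*}
\Phi_t=e^{-\gamma t}\sum_{m\ge0}\gamma^m\int_{0<t_1<\dots<t_m<t}\ \sum_{(\zeta_i,z_i)_{i\le m}}\ \prod_{i=1}^mp(\zeta_i,z_i)e^{\theta\cdot g(\zeta_i,z_i)}\\
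\times\P_\lambda\big(\xi_{t_i}(x_{i-1}+y)=\zeta_i(y)\ \ \forall\,y\in\mathcal N,\ i\le m\big)\,dt_1\cdots dt_m .
\end{multline*}
By Proposition~\ref{p:fdd}, the $m$-th term is holomorphic on $\{|\theta|<1,\ |\lambda-\lambda_0|<r\}$ and is bounded there by $(Ct)^m/m!$. Hence $\Phi_t$ is holomorphic on this set, and $|\Phi_t|\le e^{Ct}$.

Take $T$ and $\theta_0<1$ from Proposition~\ref{p:exch} for the interval $[\lambda_0-r,\lambda_0+r]$, and let $|\theta|\le\theta_0$. Then $|\Delta_n(s)|\le e^{C(n+1)}$ on the disc, and $|\Delta_n(s)|\le Ce^{-cn}$ on its real diameter. The two-constants theorem \cite{R}, applied in each half-disc, gives
\[
|\Delta_n(s)|\le(Ce^{-cn})^{1-\omega(\lambda)}\,e^{C(n+1)\omega(\lambda)},
\]
where $\omega(\lambda)$ is the harmonic measure of the circular arc seen from $\lambda$. Since $\omega(\lambda)\to0$ as $\lambda\to\lambda_0$, we can decrease $r$ and $c$ so that
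\begin{equation}\label{e:Dcomplex}
|\Delta_n(s)|\le Ce^{-cn}\qquad\text{for all complex }|\theta|\le\theta_0,\ |\lambda-\lambda_0|<r.
\end{equation}

\paragraph{Proof of (a).}
Put $\varphi_n(s)=\Phi_{nT+s}/\Phi_{nT}$, so that
\begin{equation}\label{e:ratio}
\varphi_{n+1}(s)-\varphi_n(s)=\frac{\Delta_n(s)}{\Phi_{nT}\,\Phi_{(n+1)T}}.
\end{equation}
With $c,C$ from \eqref{e:Dcomplex}, choose $\delta\in(0,\frac12)$ with $(1-\delta)^2>e^{-c}$, and put $b_n=Ce^{-cn}(1-\delta)^{-2n-1}$. Choose $n_*$ with $\sum_{n\ge n_*}b_n\le\delta/2$. We have $\Phi_t(0,\lambda)=1$ on the whole disc. By the Schwarz lemma we can therefore decrease $\theta_0$ so that $|\varphi_n(s)-1|\le\delta/2$ for all $n\le n_*$ and all $s$.

Let $n\ge n_*$, and suppose that $|\varphi_j(s)-1|\le\delta$ for all $j\le n$ and all $s$. Then $|\Phi_{jT}|\ge(1-\delta)^j$ for $j\le n+1$. So $\varphi_{n+1}$ is defined, and \eqref{e:ratio} gives $|\varphi_{j+1}(s)-\varphi_j(s)|\le b_j$ for $j\le n$. Hence $|\varphi_{n+1}(s)-1|\le\delta$. By induction these bounds hold for all $n$, and $\varphi_n(T)$ converges uniformly and exponentially fast. Using principal logarithms, put
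\[
\log\Phi_{nT+s}=\sum_{j<n}\log\varphi_j(T)+\log\varphi_n(s),\qquad\psi=T^{-1}\lim_{n\to\infty}\log\varphi_n(T).
\]
These functions are holomorphic and satisfy \eqref{e:main}. For real arguments $\psi=\lim_t t^{-1}\log\Phi_t$, so the definitions obtained from different $\lambda_0$ agree.

\paragraph{Proof of (b).}
The derivatives $v$ and $\Sigma$ of $\psi$ are analytic in $\lambda$. The function $\log\Phi_t-t\psi$ is uniformly bounded and vanishes at $\theta=0$. Therefore, for small $\theta$,
\[
\log\Phi_t(\theta,\lambda)=t\,\theta\cdot v+\tfrac12t\,\theta\cdot\Sigma\theta+O(|\theta|+t|\theta|^3).
\]
Taking $\theta=iu/\sqrt t$ gives the Gaussian limit. Taking $\theta$ real and small, and applying Markov's inequality, gives \eqref{e:conc}.

\paragraph{Proof of (c).}
Cauchy's estimates and \eqref{e:main} show that the covariance matrix of $W_t$ is $t\Sigma+O(1)$. By Lemma~\ref{l:var}, $\Sigma$ is positive definite. So the equation $\nabla_\theta\psi(\theta,\lambda)=x$ has a small solution $\theta(x)$ that is analytic near $x=v$. The function $I(x)=\theta(x)\cdot x-\psi(\theta(x),\lambda)$ is analytic and strictly convex there. Under the law with density $e^{\theta(x)\cdot W_t}/\Phi_t(\theta(x),\lambda)$, Markov's inequality and \eqref{e:main} show that $t^{-1}W_t\to x$ in probability. On the event $|t^{-1}W_t-x|<\delta$ this density equals $e^{tI(x)+O(\delta t+1)}$, which proves the claim. \qed

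\section{Strict monotonicity and the LDP}\label{s:two}

In this section we prove Theorem~\ref{t:two}. Write $p_0$ and $p_1$ for the two step distributions.

\subsection{Proof of Theorem~\ref{t:two}(a)}

By \cite[Theorem~1.4]{BH}, $v=v_0+\rho_{\rm eff}(v_1-v_0)$, where $\rho_{\rm eff}$ is non-decreasing, takes values in $(0,1)$, and tends to $1$ as $\lambda\to\infty$. For the nearest-neighbour model this is already in \cite{HS}. By Theorem~\ref{t:main}, $\rho_{\rm eff}$ is analytic. It is not constant, so it is not constant on any interval. \qed

\subsection{Proof of Theorem~\ref{t:two}(b)}

We use the stack construction of Holmes and Salisbury~\cite{HoS} and of \cite{BH}, and we obtain supermultiplicativity from the FKG inequality as in \cite{AHR}. Theorem~\ref{t:main} enters in the lower bound.

\paragraph{Stacks.}
For $i=0,1$, let stack $i$ be an i.i.d.\ sequence with law $p_i$. At a ring on a site in state $i$, the walk takes the first unused entry of stack $i$ as its step. Let $\bN_t=(\bN^0_t,\bN^1_t)$ record how often each step in the support of $p_i$ has been taken from stack $i$. Write $\|\cdot\|$ for the sum of the entries, and put $N^1_t=\|\bN^1_t\|$.

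After a given number of rings, the position is determined by the stacks and the number of entries taken from stack $1$. Two walks with the same clock and stacks are thus at the same site whenever these numbers agree. It follows that the order of these numbers is preserved in time, and that $N^1_t$ is increasing in $\xi$.

For a vector of counts $\bn=(\bn^0,\bn^1)$, let $A^\pm_t(\bn)$ be the event that:
\begin{itemize}
\item $N_t=\|\bn\|$;
\item the first $\|\bn^i\|$ entries of stack $i$ have composition $\bn^i$, for $i=0,1$;
\item $\pm(N^1_t-\|\bn^1\|)\ge0$.
\end{itemize}
These events have positive probability, and $\{\bN_t=\bn\}=A^+_t(\bn)\cap A^-_t(\bn)$. They do not depend on later entries of the stacks, since the last condition is decided as soon as the walk asks for such an entry.

To \emph{concatenate} $A^\pm_t(\bn)$ with $A^\pm_s(\bn')$, impose the second event on a walk that starts at time $t$ from the site $\sum_{i,z}z\,\bn^i(z)$ and uses the later entries. Since order is preserved, the concatenation implies $A^\pm_{t+s}(\bn+\bn')$. Given the clock and the stacks, both events are monotone in $\xi$ in the same direction, and they involve disjoint parts of the clock and the stacks. By the FKG inequality, the probability of the concatenation is at least the product of the probabilities. The same holds for any number of factors.

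\paragraph{Upper bound.}
For $y$ in the closed positive orthant, define
\[
J^\pm(y)=\lim_{\delta\downarrow0}\ \inf\big\{-t^{-1}\log\P_\lambda(A^\pm_t(\bn)):\ t>0,\ |t^{-1}\bn-y|<\delta\big\},\qquad J=J^+\vee J^-.
\]
These functions are lower semicontinuous. They are convex by concatenation. They are finite at every point $t^{-1}\bn$, and hence everywhere. The family $(t^{-1}\bN_t)$ is exponentially tight because $\|\bN_t\|=N_t$, and it takes polynomially many values in a bounded set. So it satisfies the large deviation upper bound with rate function $J$.

\paragraph{Lower bound.}
We show that $t^{-1}\bN_t$ lies in any given neighbourhood of $y$ with probability at least $e^{-tJ(y)-o(t)}$. By convexity we may assume that all entries of $y=(y^0,y^1)$ are positive.

Replace $\gamma$ by $\|y\|$ and $p_i$ by $y^i/\|y^i\|$. This multiplies the probabilities of $A^+_t(\bn)$, $A^-_t(\bn)$ and $\{\bN_t=\bn\}$ by one and the same factor, the exponential of a linear function of $(t,\bn)$. So we may assume that $y=y(k_0)$ for some $k_0\in(0,\gamma)$, where
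\[
y(k)=\big((\gamma-k)p_0,\ kp_1\big).
\]
By Theorem~\ref{t:main}(b) for $Z=N^1$ (recall Section~\ref{s:rw}), $t^{-1}N^1_t$ concentrates exponentially fast at a constant $\kappa$. We treat the case $k_0\ge\kappa$. The other case is symmetric, with $A^-$ in place of $A^+$.

Put $F(k)=J^+(y(k))$. Since $t^{-1}\bN_t\to y(\kappa)$ in probability, $F(\kappa)=0$. By concatenation and exponential concentration, $F(k)>0$ for $k>\kappa$. Being convex, $F$ is strictly increasing on $[\kappa,\gamma]$.

Fix $k_1\in(k_0,\gamma)$ and a small $\delta>0$. Let $\mathcal R_t$ be the event that $|N_t-\gamma t|\le\delta t$ and that, for $i=0,1$ and all $m\le2\gamma t$, the composition of the first $m$ entries of stack $i$ is within $\delta t$ of $mp_i$. Choose a pair $(s,\bn)$ that nearly attains $J^+(y)$, with $s^{-1}\bn$ very close to $y$. Concatenate $\lfloor t/s\rfloor$ copies of $A^+_s(\bn)$, and forbid rings in the remaining time. The later entries of the stacks are independent of this event and obey the law of large numbers. Hence
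\begin{equation}\label{e:low1}
\liminf_{t\to\infty}t^{-1}\log\P_\lambda\big(\mathcal R_t,\ N^1_t\ge(k_0-\delta)t\big)\ge-F(k_0).
\end{equation}
On $\mathcal R_t\cap\{N^1_t\ge k_1t\}$, an event $A^+_t(\bn)$ occurs with $\|\bn^1\|=\lceil k_1t\rceil$ and $|t^{-1}\bn-y(k_1)|\le C\delta$. Since $F(k_1)>F(k_0)$, for small $\delta$ we get
\begin{equation}\label{e:low2}
\limsup_{t\to\infty}t^{-1}\log\P_\lambda\big(\mathcal R_t,\ N^1_t\ge k_1t\big)<-F(k_0).
\end{equation}
So the difference of the events in \eqref{e:low1} and \eqref{e:low2} has probability at least $e^{-tJ(y)-o(t)}$. On this difference, $|t^{-1}\bN_t-y|\le C(\delta+k_1-k_0)$. This proves the lower bound.

\paragraph{Conclusion.}
The position $W_t$ is a linear function of $\bN_t$. The contraction principle gives the LDP for $t^{-1}W_t$, with a convex rate function that has compact level sets and is finite on the cone generated by the jumps. By \eqref{e:conc}, its only zero is $v(\lambda)$. \qed

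\section{The speed at the critical point}\label{s:crit}

In this section we prove Theorem~\ref{t:crit}. We take $d=1$ and $\lambda=\lambda_c$, start $\xi$ from the fully infected configuration, and write $\P$ for the law. We first find long-lived healthy intervals, and then show that a walk with non-zero speed cannot avoid them.

\subsection{Healthy intervals}

\begin{proposition}\label{p:void}
There is a $c_*>0$ such that, for every $\ell\in\N$,
\[
\limsup_{t\to\infty}\P\big(\xi\equiv0\text{ on }[-\ell,\ell]\times[t,2t]\big)>c_*.
\]
\end{proposition}

This is a weak form of the box-crossing property of Duminil-Copin, Tassion and Teixeira~\cite{DTT}. They prove it for oriented percolation and indicate that it extends to the contact process. We give a direct proof of the form we need, using finite-size criteria of the kind found in \cite{DST,DTT}. We rely on two published facts:
\begin{itemize}
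\item the critical process dies out \cite{BG};
\item the extinction time $\sigma_n$ of the critical process on $\{1,\dots,n\}$, started fully infected, satisfies $\sigma_n/n^4\to0$ in probability (Durrett, Schonmann and Tanaka~\cite{DST}).
\end{itemize}
Let $\mathsf V(u,t)$ and $\mathsf H(u,t)$ be the probabilities that $[0,u]\times[0,t]$ contains a path from bottom to top and from left to right, respectively. Given $u\in\N$, \emph{strip} $i$ is the interval $[iu,(i+1)u]$.

\begin{lemma}\label{l:criteria}
There is an $\varepsilon_0>0$ such that, for all $u\in\N$ and $t,s_1,s_2>0$:\\
(a) $\mathsf V(u,3t)\wedge\mathsf H(3u,t)\le1-\varepsilon_0$;\\
(b) with probability at most $1-\varepsilon_0$, some path that stays in $[0,5u]$ is in strips $0,2,4$ at the respective times $0$, $s_1$, $s_1+s_2$.
\end{lemma}

\begin{proof}
In each case we define oriented site percolation with steps $(i,j)\to(i\pm1,j+1)$, such that an infinite open path yields an infinite infection path. The range of dependence is bounded by an absolute constant. If the stated probabilities were close to $1$, then by \cite{LSS} there would be an infinite open path with positive probability, contradicting extinction.

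(a) Call $(i,j)$ open if strip $i$ is crossed vertically during $[jt,(j+2)t]$ in the following rescaled sense: the rectangle $[2iu,(2i+1)u]\times[2jt,(2j+3)t]$ is crossed from bottom to top. Require in addition that, during $[(2j+2)t,(2j+3)t]$, the interval $[2iu,(2i+3)u]$ is crossed from left to right and $[(2i-2)u,(2i+1)u]$ is crossed from right to left. These two crossings join the vertical crossing of $(i,j)$ to those of $(i\pm1,j+1)$.

(b) Put $s=s_1+s_2$. Call $(i,j)$ open if there are two paths in $[iu,(i+5)u]$ as follows. The first is in strips $i,i+2,i+4$ at times $js$, $js+s_1$, $(j+1)s$. The second is in strips $i+4,i+2,i$ at times $js+s_1$, $(j+1)s$, $(j+1)s+s_1$. By time reflection, both exist with the same probability. They meet during $[js+s_1,(j+1)s]$, because their order is reversed. For the same reason, the second one meets the first path of $(i\pm1,j+1)$ during $[(j+1)s,(j+1)s+s_1]$.
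\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:void}]
Put $A=3\cdot60^5$ and $\varepsilon=\varepsilon_0^{6A+(2A+1)^3}$. Let $w=w(t)$ be the least positive integer with $\mathsf H(w,2t)\le1-\varepsilon$. It is finite and non-decreasing, and it tends to infinity.

A path from time $0$ to $[-w,w]\times[t,2t]$ either crosses $[-2w,2w]\times[0,t]$ vertically, or crosses one of $[-2w,-w]$ and $[w,2w]$ inwards before time $2t$. By the FKG inequality,
\[
\P\big(\xi\equiv0\text{ on }[-w,w]\times[t,2t]\big)\ge\varepsilon^2\big(1-\mathsf V(4w,t)\big).
\]
Suppose that the proposition is false. Then the left-hand side tends to $0$, so $\mathsf V(4w(t),t)\to1$. The bound on $\sigma_n$ gives $(4w(t)+1)^4\ge t$ for large $t$. Hence there are arbitrarily large $t$ with $w(At)>60\,w(3t)$, since otherwise $w(t)=O(t^{1/5})$.

Take such a $t$ with $\mathsf V(4w(3t),3t)>1-\varepsilon_0$, and put $u=12\,w(3t)$. Lemma~\ref{l:criteria}(a) and the definition of $w(At)$ give
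\begin{equation}\label{e:twoH}
\mathsf H(u,t)\le1-\varepsilon_0,\qquad\mathsf H(5u,2At)>1-\varepsilon.
\end{equation}
A left-right crossing of $[0,5u]\times[0,2At]$ traverses strips $0$, $2$ and $4$ in turn. Either one of these traversals takes place within a single interval $[kt,(k+1)t]$, or the crossing is in the three strips at three multiples of $t$. This gives at most $6A+(2A+1)^3$ increasing events. Each has probability at most $1-\varepsilon_0$, by the first inequality in \eqref{e:twoH} or by Lemma~\ref{l:criteria}(b). By the FKG inequality, with probability at least $\varepsilon$ none of them occurs. This contradicts the second inequality in \eqref{e:twoH}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:crit}}

We use the following facts from \cite[Sections~2, 3 and~5]{HS}. The walk can be constructed so that it is increasing in $\xi$. Started from the fully infected configuration, and for every $\lambda$, $t^{-1}W_t$ converges almost surely and in $L^1$ to $\inf_{n\in\N}n^{-1}\E[W_n]$. This limit is $v(\lambda)$ when $\lambda>\lambda_c$. For fixed $n$, $\E[W_n]$ is continuous and non-decreasing in $\lambda$. Interchanging two infima, we find that
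\[
v_*=\lim_{\lambda\downarrow\lambda_c}v(\lambda)
\]
is the speed under $\P$, and that $\E[W_n]\ge v_*n$ for all $n$. Also $v_0\le v_*<v_1$. We assume that $v_*>v_0$ and $v_*\ne0$, and derive a contradiction.

\paragraph{Quiet windows are rare.}
Fix $m\in\N$. Let $D_k$ be the increment of $W$ over the window $[km,(k+1)m]$. Let $\mathcal Q_k$ be the event that the walk sits only on healthy sites during this window. Using the same clock and labels, let $D^+_k$ be the increment obtained by infecting all sites at time $km$, and $D^-_k$ the increment obtained by healing all sites. Then
\[
D_k\le D^+_k-(D^+_k-D^-_k)\1_{\mathcal Q_k}.
\]
Take expectations, sum over $k<n$, and use $\E[W_{nm}]\ge v_*nm$. For all $n$ this gives
\begin{equation}\label{e:rare}
\frac1n\sum_{k<n}\P(\mathcal Q_k)\le\delta_m,\qquad
\delta_m=\frac{2\,\E|D^+_0-v_*m|+\E|D^-_0-v_0m|}{(v_*-v_0)m}.
\end{equation}
By the $L^1$ convergence, $\delta_m\to0$ as $m\to\infty$.

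\paragraph{Quiet windows cannot be avoided.}
Put $\ell=\lceil2\gamma m\rceil$, and call a site $x$ \emph{clear} if $\xi\equiv0$ on $[x-\ell,x+\ell]\times[t,2t]$. Let $t\to\infty$ along a sequence on which a site is clear with probability at least $c_*$. With probability tending to $1$, the walk visits every site between $\frac43v_*t$ and $\frac53v_*t$ during $[t+m,2t-m]$. So the expected number of clear sites visited in this period is at least $\frac13c_*|v_*|t-o(t)$.

Each of these visits falls in a window contained in $[t,2t]$, with index $k<n=\lfloor2t/m\rfloor$. If that window has at most $\ell$ rings, then $\mathcal Q_k$ occurs and at most $\ell+1$ sites are visited in it. Therefore
\[
\tfrac13c_*|v_*|t-o(t)\le(\ell+1)\sum_{k<n}\P(\mathcal Q_k)+n\,\E\big[(N_m+1)\1\{N_m>\ell\}\big].
\]
Dividing by $n$ and using \eqref{e:rare}, we obtain
\[
\tfrac16c_*|v_*|m\le(\ell+1)\delta_m+\E\big[(N_m+1)\1\{N_m>\ell\}\big].
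\]
The right-hand side is $o(m)$, which is a contradiction. Hence $v_*\in\{v_0,0\}$. Since $v_0\le v_*<v_1$, we get $v_*=v_0$ whenever $0\notin(v_0,v_1)$.

\paragraph{Slow walks.}
Finally, let $v_0<0$, fix the jump probabilities, let $\gamma\downarrow0$, and put $n=\lceil1/\gamma\rceil$. Up to time $n$, $W$ agrees with the homogeneous walk of drift $v_0$, unless a ring finds the latter on an infected site. This has probability at most $\gamma\int_0^n\P(\xi_s(0)=1)\,ds$, which tends to $0$ because the critical process dies out. Since $N_n$ is bounded in $L^2$, $\E[W_n]$ tends to the fixed negative number $v_0/\gamma$. So $v_*<0$ for small $\gamma$, and therefore $v_*=v_0$. \qed

\begin{thebibliography}{99}\small

\bibitem{AHR} L.~Avena, F.~den Hollander and F.~Redig, Large deviation principle for one-dimensional random walk in dynamic random environment: attractive spin-flips and simple symmetric exclusion, \emph{Markov Process.\ Related Fields} 16 (2010) 139--168.

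\bibitem{B} S.A.~Bethuelsen, The contact process as seen from a random walk, \emph{ALEA} 15 (2018); arXiv:1607.03410.

\bibitem{BH} S.A.~Bethuelsen and M.~Heydenreich, Law of large numbers for random walks on attractive spin-flip dynamics, \emph{Stochastic Process.\ Appl.} 127 (2017); arXiv:1411.3581.

\bibitem{BG} C.~Bezuidenhout and G.~Grimmett, The critical contact process dies out, \emph{Ann.\ Probab.} 18 (1990) 1462--1482.

\bibitem{BCDG} M.~Birkner, J.~\v Cern\'y, A.~Depperschmidt and N.~Gantert, Directed random walk on the backbone of an oriented percolation cluster, \emph{Electron.\ J.\ Probab.} 18 (2013); arXiv:1204.2951.

\bibitem{CZ} F.~Comets and O.~Zeitouni, A law of large numbers for random walks in random mixing environments, \emph{Ann.\ Probab.} 32 (2004) 880--914.

\bibitem{DTT} H.~Duminil-Copin, V.~Tassion and A.~Teixeira, The box-crossing property for critical two-dimensional oriented percolation, \emph{Probab.\ Theory Related Fields} 171 (2018); arXiv:1610.10018.

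\bibitem{DST} R.~Durrett, R.H.~Schonmann and N.I.~Tanaka, The contact process on a finite set. III: The critical case, \emph{Ann.\ Probab.} 17 (1989) 1303--1321.

\bibitem{GM1} O.~Garet and R.~Marchand, Asymptotic shape for the contact process in random environment, \emph{Ann.\ Appl.\ Probab.} 22 (2012) 1362--1410.

\bibitem{GM2} O.~Garet and R.~Marchand, Large deviations for the contact process in random environment, \emph{Ann.\ Probab.} 42 (2014); arXiv:1203.2007.

\bibitem{GP} A.~Georgakopoulos and C.~Panagiotis, Analyticity of the percolation density $\theta$ in all dimensions, arXiv:2001.09178.

\bibitem{HS} F.~den Hollander and R.~dos Santos, Scaling of a random walk on a supercritical contact process, \emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} 50 (2014); arXiv:1209.1511.

\bibitem{HoS} M.~Holmes and T.S.~Salisbury, Random walks in degenerate random environments, \emph{Canad.\ J.\ Math.} 66 (2014).

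\bibitem{L} T.M.~Liggett, \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}, Springer, 1999.

\bibitem{LSS} T.M.~Liggett, R.H.~Schonmann and A.M.~Stacey, Domination by product measures, \emph{Ann.\ Probab.} 25 (1997) 71--95.

\bibitem{MV} T.~Mountford and M.E.~Vares, Random walks generated by equilibrium contact processes, \emph{Electron.\ J.\ Probab.} 20 (2015); arXiv:1310.7458.

\bibitem{R} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{S} Ya.G.~Sinai, \emph{Theory of Phase Transitions: Rigorous Results}, Pergamon Press, 1982.

\bibitem{T} \'A.~Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc.\ Amer.\ Math.\ Soc.} 141 (2013) 475--480.

\end{thebibliography}

\end{document}
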